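\documentclass[onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{defn}{Definition}
\newtheorem{question}{Question}

\begin{document}

\title{Minimum Weight Decoding is NP-hard in Every Periodic\\ Two-Dimensional Topological Stabiliser Code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum code is only useful if it can be decoded quickly. Minimum weight decoding was recently shown to be NP-hard for the hexagonal and $4.8.8$ colour codes, and for the surface code under depolarising noise. The proofs use gadgets designed for particular lattices, which leaves open the possibility that a better lattice, or a different code, has an efficient exact decoder. In this paper we rule this out for periodic codes. We prove that minimum weight decoding is NP-hard for every non-trivial translation-invariant topological stabiliser code in two dimensions under depolarising noise. It is also NP-hard for every periodic planar colour code under bit-flip noise alone, with any positive periodic weights. Assuming the Exponential Time Hypothesis, each of these problems needs time $2^{\Omega(\sqrt n)}$ on $n$ qubits, which is tight. On a torus, even finding the logical effect of the decoding is NP-hard. The common cause is braiding: strings of anyons that braid non-trivially must share a qubit where they cross, and this is enough to simulate an Ising spin glass.
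\end{abstract}

\maketitle

\section{Introduction}

Many proposals for fault-tolerant quantum computing use a code built by repeating a fixed pattern of checks across the plane. Examples are the surface code~\cite{DKLP}, the colour codes~\cite{BMD}, and the bivariate bicycle~\cite{BB} and tile codes~\cite{tile} with a fixed pattern of checks. Each needs a \emph{decoder}, a classical algorithm that infers an error from the outcomes of the checks. A \emph{minimum weight} decoder returns a most likely error. For the surface code with independent $X$ and $Z$ errors, matching does this in polynomial time~\cite{DKLP}.

Recent work shows that this tractability is fragile. Fischer and Miyake~\cite{FM} proved that surface code decoding is NP-hard when the noise on each qubit is part of the input. For a fixed noise model, Walters and Turner~\cite{WT} proved NP-hardness for the hexagonal colour code. They outlined an adaptation to the $4.8.8$ code and expected the result to hold for other planar colour codes, leaving even the $4.6.12$ code unverified. Gu, Wang and Kubica~\cite{GWK} proved NP-hardness for the colour code, the surface code under depolarising noise, and the surface code with a transversal CNOT. Bazzi and Khater~\cite{BK} independently treated the surface code. They also showed that an additive error of order $n^{1/14}$ is NP-hard to achieve for the toric and $4.8.8$ codes. In the other direction, there are polynomial time approximation schemes for the colour code~\cite{W} and for all two-dimensional translation-invariant topological codes~\cite{PTAS}.

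Thus the approximation algorithms cover a whole class of codes, whereas hardness is known for a few lattices. The codes in this class are all equivalent to copies of the toric code under local Clifford circuits~\cite{Bombin,Haah}, but this does not transfer hardness. Such circuits change the weights of errors, and the reductions depend on exact weights.

In this paper we prove hardness for the whole class. We cannot draw gadgets on an unspecified lattice, so we obtain them from an extremal property of the large-scale cost of moving an anyon. We never compute the exact cost of a gadget. Instead we arrange for the unwanted costs to cancel. Our wires, which are chains of defects with two ways of pairing up, follow those of Ref.~\cite{WT}. Confining the optimal error by spacing gadgets apart is the idea behind the localisation lemma of Ref.~\cite{BK}. The spacing there grows with the instance, while ours is constant, which is what gives a tight bound on the running time.

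\section{Main Results}

We work with qubit stabiliser codes and perfect measurements (see Appendix~\ref{a:noise} for noisy measurements). A code in the plane is \emph{periodic} if it is invariant under a lattice of translations, has finitely many qubits and checks per unit cell, and has checks of finite weight. It is \emph{topological} if every finite Pauli operator commuting with all checks is, up to a phase, a product of checks. Haah~\cite[Theorem I.1]{Haah} proved that any such stabiliser group is mapped, by a periodic Clifford circuit of finite depth, to a direct sum of finitely many toric codes and a trivial group of single-qubit checks. The period of the circuit may be larger than that of the code. We call the code \emph{non-trivial} if at least one toric code occurs.

Each allowed single-qubit error $P$ has a positive real weight $w_P$, which may depend periodically on the qubit. For independent noise, $w_P=\log(p_I/p_P)$. The weight of an error is the sum of the weights of its factors. A \emph{decoding} of a syndrome is any error that generates it. We consider two settings.
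\begin{itemize}
\item[(a)] A non-trivial periodic topological code, where on every qubit each of $w_X,w_Y,w_Z$ is strictly less than the sum of the other two. This includes depolarising noise, where the three weights are equal.
\item[(b)] A colour code on any periodic, trivalent, face-three-colourable tiling of the plane, with $X$ errors only and arbitrary positive periodic weights.
\end{itemize}
A \emph{finite version} of the code is a family containing, for each $L$, an efficiently constructible stabiliser code on $n=O(L^2)$ qubits that agrees with the infinite code on an $L\times L$ square. Its boundary conditions are arbitrary. The infinite code and the weights are fixed, and are not part of the input.

\begin{theorem}\label{t:main}
For every finite version of every code in setting (a) or (b), the following hold.
\begin{enumerate}
\item Finding a minimum weight decoding is NP-hard.
\item Assuming the Exponential Time Hypothesis (ETH), it cannot be done in time $2^{o(\sqrt n)}$.
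\item For every $\eps>0$, finding a decoding whose weight is within $n^{1-\eps}$ of the minimum is NP-hard.
\end{enumerate}
\end{theorem}

The strict inequality in (a) cannot be relaxed, since the toric code with $w_Y=w_X+w_Z$ is decoded by matching. Part 2 is tight for the usual planar and toric versions. Indeed, a dynamic programme can sweep across the code and record only the parities of the $O(\sqrt n)$ checks that it has partly processed, taking time $2^{O(\sqrt n)}$.

All three parts follow from one reduction. The problem NAE-3-SAT is recalled in Section~\ref{s:nae}.

\begin{lemma}\label{l:key}
In either setting there is a constant $\eta>0$ with the following property. An NAE-3-SAT formula with $N$ clauses can be turned, in polynomial time, into a syndrome of diameter $O(N)$. If the formula has a solution, then one can be found in polynomial time from any decoding whose weight exceeds the minimum by less than $\eta$.
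\end{lemma}

For error correction it is enough to know a decoding up to stabilisers. Walters and Turner showed that this is also hard for the hexagonal colour code with boundaries. We prove the corresponding result for all our codes on a torus.

\begin{theorem}\label{t:logical}
Place a code from setting (a) or (b) on a torus, whose size is part of the input. It is NP-hard to decide whether a given error agrees, up to stabilisers, with a minimum weight decoding of its syndrome. This holds even when all the minimum weight decodings are logically equivalent.
\end{theorem}

\section{Topological Codes}\label{s:codes}

Identify the lattice of translations with $\Z^2$, and call the closed unit squares \emph{cells}. After enlarging the unit cell, we can attach each check to a lattice point so that it acts only on the four cells at that point. The outcomes at one point form a finite $\F_2$-vector space $\Sigma$. A syndrome assigns an element of $\Sigma$ to each lattice point, and its \emph{defects} are the points with non-zero values.

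Errors have finite support, and we write them additively. An error $E$ has syndrome $\partial E$ and weight $w(E)$. In both settings $w(E+F)\le w(E)+w(F)$. We write $\Phi(\sigma)$ for the minimum weight of an error generating $\sigma$.

The \emph{support} of $E$ is the union of the cells on which it acts. Its connected components divide $E$ into \emph{clusters}, and each defect of $E$ belongs to exactly one cluster. For a region $S$, the error $E|S$ is the part of $E$ on cells whose centres lie in $S$. We rescale the weights so that each is at least $2$. A connected error then weighs at least its diameter.

The reduction uses only the following two properties.

\begin{lemma}\label{l:axioms}
In either setting, the unit cell and the checks can be chosen so that the following hold.

\emph{(Charge)} There is a linear map from $\Sigma$ onto a space $A$ of charges, such that a finite syndrome is generated by some error if and only if its total charge is zero.

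\emph{(Braiding)} There are a non-zero alternating bilinear form $\langle\cdot,\cdot\rangle$ on $A$ and a constant $r_0$ as follows. Let $P$ and $Q$ be non-parallel strips. Let $E$ be supported in $P$ with no defect within $r_0$ of $Q$, and let $F$ be supported in $Q$ with no defect within $r_0$ of $P$. Suppose that the defects of $E$ on one side of $Q$ have total charge $c$, and those of $F$ on one side of $P$ have total charge $c'$. If $\langle c,c'\rangle=1$, then $w(E+F)<w(E)+w(F)$.
\end{lemma}

\begin{proof}
In setting (a), pull back the standard checks through Haah's circuit. Each new check is a product of boundedly many nearby old checks, and conversely, so the decoding problem is unchanged. The charge records, for each toric code, the parities of the violated vertex checks and of the violated face checks. This gives (Charge).

The circuit preserves commutators and enlarges supports by a bounded amount. In the toric codes, the commutator of $E$ and $F$ is a sum of mod $2$ intersection numbers of primal and dual chains. Since $F$ has no defects near the convex set $P$, we may replace each chain of $E$ by straight segments with the same endpoints, and then do likewise for $F$. Two such segments meet exactly when the first crosses $Q$ and the second crosses $P$. The commutator is therefore $\langle c,c'\rangle$, for the form that pairs the two parities in each toric code. If it equals $1$, then $E$ and $F$ act on some qubit by different non-identity Paulis, and the strict triangle inequality applies there.

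In setting (b), give the three colours the three non-zero charges in $A=\F_2^2$. A bit flip triggers one check of each colour, so it is neutral. Strings of flips join any two checks of the same colour~\cite{BMD}, and (Charge) follows. The full colour code is topological, so the previous paragraph shows that the commutator of $X(E)$ and $Z(F)$ depends only on $c$ and $c'$. Crossing $X$ and $Z$ strings anticommute exactly when their colours differ~\cite{BMD}. Take $\langle c,c'\rangle=1$ for distinct non-zero charges, and $0$ otherwise. If $\langle c,c'\rangle=1$, then $E$ and $F$ share a qubit, which cancels in $E+F$.
\end{proof}

There are only finitely many neutral syndromes on the corners of one cell. By moving defects along a spanning tree of cells, we obtain a constant $C$ such that
\begin{equation}\label{e:fill}
\Phi(\sigma)\le C\,w(G)\quad\text{for every neutral $\sigma$ lying in the support of a connected error $G$.}
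\end{equation}

Fix an element of $\Sigma$ representing each charge $c$, and let $c_z$ be that defect placed at $z$. For $c\ne0$ put $t_c(z)=\Phi(c_0+c_z)$. This function is symmetric and subadditive, and $|z|\le t_c(z)=O(|z|)$. By the standard subadditivity argument, $\tau_c(z)=\lim_j t_c(jz)/j$ extends to a norm on $\mathbb R^2$, with
\[
\tau_c(z)\le t_c(z)\le\tau_c(z)+o(|z|).
\]

\section{Outline of the proof}

\subsection{NAE-3-SAT}\label{s:nae}

An NAE-3-SAT formula is a list of clauses, each containing three literals. A solution is an assignment under which no clause has three equal literals. A 3-SAT clause $l_1\vee l_2\vee l_3$ can be replaced by the two clauses $(l_1,l_2,V)$ and $(\bar V,l_3,Z)$. Here $V$ is a new variable, and $Z$ is a single global variable that represents FALSE. Hence NAE-3-SAT is NP-hard and, under ETH, has no algorithm running in time $2^{o(N)}$~\cite{IPZ}.

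We view the problem as an Ising spin glass, in the spirit of Barahona~\cite{Barahona}. A \emph{signed graph} has a spin $\pm1$ at each vertex, and each edge asks for its ends either to agree or to differ. Take one vertex for each occurrence of a variable, and join the occurrences of each variable by a path of edges asking for agreement. For each clause add a triangle, whose edges ask the literals to differ. A triangle has one violated edge if its clause is satisfied, and three otherwise. So the formula has a solution if and only if some assignment violates only $N$ edges, and any such assignment gives a solution. This graph has $O(N)$ vertices and maximum degree at most four.

\subsection{Construction of Syndrome}

The construction uses two charges $a$ and $b$ with $\langle a,b\rangle=1$, and four gadgets.

\smallskip\textbf{The wire gadget.} A wire is an evenly spaced line of defects of one charge. For suitable charges and directions, it is expensive to do anything other than pair up consecutive defects. A closed loop of wire has two such pairings, and so stores one spin.

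\smallskip\textbf{The corner gadget.} Corners let us close wires into thin parallelograms. They may favour one pairing, so they produce a field on the spin. We cancel these fields between different loops.

\smallskip\textbf{The hole gadget.} Deleting one defect from a wire shifts the pairing beyond it. This lets us choose the sign of every coupling.

\smallskip\textbf{The crossing gadget.} Where an $a$-wire crosses a $b$-wire we leave a long gap in each. If both gaps are spanned by errors, then braiding gives a saving. In the other three cases the wires do not interact. This couples the two spins.

\subsection{Prices and Excess}

The exact covers of Ref.~\cite{WT} rely on each defect costing exactly one error. In place of this count, we give a defect in the middle of a wire a \emph{price}, equal to half the cost of joining it to its neighbour. The \emph{excess} of an error is its weight minus the prices of its defects. We show that every cluster has non-negative excess, and that any cluster other than a pair of neighbours has excess proportional to its weight. This forces an optimal error to split into small independent pieces.

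\section{Details of the gadgets}

\subsection{Choosing the charges and directions}

Consider all charges $a,b$ with $\langle a,b\rangle=1$, and all vectors $u,v$ with $\tau_a(u)\le1$ and $\tau_b(v)\le1$. Fix a choice that maximises $|\det(u,v)|$, as in the construction of an Auerbach basis. The determinant is bilinear, so we may take $u$ and $v$ to be extreme points of the two unit balls. The form is alternating, so $a$ and $b$ are linearly independent.

Write a vector as $z=\xi(z)u+\xi'(z)v$. Comparing $u$ with $z/\tau_c(z)$, and similarly for $v$, gives
\begin{equation}\label{e:calib}
\tau_c(z)\ge|\xi(z)|\ \text{ if }\langle c,b\rangle=1,\qquad
\tau_c(z)\ge|\xi'(z)|\ \text{ if }\langle a,c\rangle=1.
\end{equation}
Everything below is symmetric under exchanging $(a,u,\xi)$ with $(b,v,\xi')$, and we state only one version. Fix $\gamma\in(0,1]$ with $\gamma|\xi(z)|\le|z|$ and $\gamma|\xi'(z)|\le|z|$ for all $z$. A connected error on which $\xi$ varies by $h$ then weighs at least $\gamma h$.

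A \emph{slab} of width $h$ is a set $\{\alpha\le\xi<\alpha+h\}$, and we call the direction of decreasing $\xi$ `left'. If $E$ has no defects in a slab, its \emph{flux} through the slab is the total charge of its defects to the left. A flux $c$ is \emph{odd} if $\langle c,b\rangle=1$. We need two facts about large errors, which are proved in Appendix~\ref{a:slabs}.

\begin{lemma}\label{l:slab}
If $E$ has odd flux through a slab $S$ of width $h$, then $w(E|S)\ge(1-o(1))h$, uniformly as $h\to\infty$.
\end{lemma}

\begin{lemma}\label{l:straight}
Let $R\to\infty$. Let $G$ be a connected error of weight at most $(2+o(1))R$, whose support has points within $o(R)$ of both $Ru$ and $-Ru$. Suppose that, for some $\delta=o(R)$, it has no defects in, and has flux $a$ through, each of the slabs
\[
T_-=\{-R+\delta\le\xi<-\delta\},\qquad T_+=\{\delta\le\xi<R-\delta\}.
\]
Then $G$ lies within $o(R)$ of the segment from $-Ru$ to $Ru$.
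\end{lemma}

\subsection{The wire gadget}

Let $m$ be a large integer and put $\ell=m^2$. In this section, asymptotic notation refers to $m\to\infty$. Choose lattice vectors $g=mu+O(1)$ and $g'=mv+O(1)$. The \emph{steps} for the two charges are
\[
d_a=mg,\quad d_a'=mg+g',\qquad d_b=mg',\quad d_b'=mg'+g.
\]
The $a$-steps equal $\ell u+o(\ell)$ and the $b$-steps equal $\ell v+o(\ell)$. So each step $d$ of charge $c$ has $|d|\le t_c(d)=(1+o(1))\ell$.

A \emph{wire} is a progression of defects $c_{p+id}$, where $d$ is a step of charge $c$. A \emph{pattern} is any set, possibly infinite, of defects of the forms $a_p$ and $b_p$.

\begin{defn}
A defect $p$ of a pattern is \emph{regular} if, within distance $20\ell$ of $p$, the pattern coincides with an infinite wire through $p$. If that wire has charge $c$ and step $d$, the \emph{price} of $p$ is $t_c(d)/2$. All other defects have price zero. We write $\pi(\sigma)$ for the total price of the defects of $\sigma$, and $e(E)=w(E)-\pi(\partial E)$ for the \emph{excess} of $E$.
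\end{defn}

A connected error is a \emph{pair} if its syndrome consists of two defects of the pattern with the same charge, one step of that charge apart. A pair has non-negative excess, by the definition of $t_c$.

To treat the other clusters we surround the defects by disjoint regions, like the moats used to bound geometric matchings~\cite{JP}. Suppose that $q$ is a regular defect of charge $a$ and step $d$, or is one of the two neighbours of such a defect. Its \emph{moat} is
\[
M(q)=\{z:\ |z-q|<5\ell,\ -\xi(d)/2\le\xi(z-q)<\xi(d)/2\}.
\]
The line $\xi=\xi(q)$ divides it into two \emph{halves}. For charge $b$ we use $\xi'$ instead. Two moats whose centres are within $10\ell$ belong to the same wire, by regularity, and so lie in disjoint slabs. Thus moats are disjoint, and each contains just one defect of the pattern. Let $\cM$ be their union, and put $\kappa=\gamma/14$.

\begin{lemma}\label{l:wire}
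Let $m$ be large. Let $G$ be a connected error, all of whose defects within $20\ell$ of a pattern belong to that pattern. If $G$ is not a pair, then $\pi(\partial G)\le(1-\kappa)\,w(G|\cM)$. In particular, $e(G)\ge\kappa\,w(G)$.
\end{lemma}

\begin{proof}
We describe the argument for moats of charge $a$. Suppose first that $q$ is a defect of $G$ and has a moat. We claim that $G$ weighs at least $(1/2-o(1))\ell$ in one half of $M(q)$. Let $G'$ be the cluster of $G|M(q)$ at $q$. If $w(G')\ge\ell$, the claim is clear. Otherwise $G'$ stays within $\ell$ of $q$, so its other defects are all within $O(1)$ of the two straight sides of the moat. Its fluxes to the left and right of $q$ differ by $a$, so one of them is odd. The claim follows from Lemma~\ref{l:slab}.

Define the \emph{surplus} of $M(q)$ to be $w(G|M(q))$, reduced by $t_a(d)/2$ if $q$ is a defect of $G$. By the claim, every surplus is at least $-o(\ell)$. Call a moat \emph{heavy} if its surplus is at least $\gamma\ell/8$. A moat that is not heavy has a \emph{light} half, in which $G$ weighs less than $\gamma\ell/4$. No path in $G$ can run across a light half from one side to the other, since that costs at least $(\gamma/2-o(1))\ell$.

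Let $p$ be a regular defect of $G$, and suppose that none of $M(p-d)$, $M(p)$ and $M(p+d)$ is heavy. By symmetry, we may assume that the left half of $M(p)$ is light. Consider the cluster at $p$ of the restriction of $G$ to $M(p)\cup M(p+d)$. It weighs less than $2\ell$, so it stays away from the curved boundaries. It cannot reach either outer straight side, since it would have to cross a light half. It is therefore all of $G$. As $G$ is neutral, its defects are $p$ and $p+d$, and so $G$ is a pair. This is a contradiction.

Now let $G$ have $j$ regular defects. Their moats, together with those of their neighbours, number at most $3j$. We have shown that at least $j/3$ of these are heavy. Hence
\[
w(G|\cM)\ge\pi(\partial G)+(\gamma/24-o(1))j\ell .
\]
Since $\pi(\partial G)=(1/2+o(1))j\ell$, the right side is at least $(1+\gamma/13)\pi(\partial G)$. The result follows because $\gamma\le1$.
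\end{proof}

\subsection{The corner and hole gadgets}

A \emph{site} is a translate of one of the following patterns, with $c\in\{a,b\}$. Each consists of one or two \emph{strands}, which are sequences of defects, infinite in both directions. Each strand has a \emph{reference gap} between two consecutive defects.
\begin{itemize}
\item A \emph{corner} consists of two half-infinite wires starting from a common defect, one with step $\pm d_c$ and one with step $\pm d_c'$. The reference gap is the first gap of the former.
\item A \emph{hole} is a wire of step $d_c$ with one defect deleted. The reference gap is the resulting long gap.
\item A \emph{crossing} has defects of charge $a$ at $id_a$, and of charge $b$ at $id_b$, for all $|i|\ge m$. The reference gaps are the two central gaps.
\end{itemize}
A strand has two perfect matchings by consecutive defects. Its \emph{state} is $+1$ for the matching that uses the reference gap, and $-1$ for the other. Given states for the strands, a \emph{truncation} keeps a finite run of consecutive matched defects on each strand. We require the run to be a union of matched couples, and to include all the defects of the strand that are not regular.

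The \emph{energy} $f$ of a site in given states is the minimum of $\Phi(\rho)-\pi(\rho)$ over the truncations $\rho$ in those states. By Lemma~\ref{l:wire}, this quantity is non-negative. It cannot increase when we lengthen a truncation, since two further defects can be joined at exactly their price.

It also takes only finitely many values below any given bound. Indeed, in an optimal error the pairs of regular defects have excess zero, and the other clusters have bounded total weight. So the minimum exists, and it is attained by \emph{every sufficiently long} truncation.

The energy of a corner or a hole is a constant plus a multiple of its state. We need to know nothing more about these two gadgets.

\subsection{The crossing gadget}

The energy of a crossing, as a function of the states $x$ and $y$ of its strands, is an affine function plus a term $Jxy$, where
\[
4J=f(+,+)-f(+,-)-f(-,+)+f(-,-).
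\]

\begin{lemma}\label{l:cross}
If $m$ is sufficiently large, then $J<0$.
\end{lemma}

\begin{proof}
Let $\rho_a$ and $\rho_b$ be truncations of the two strands, of any lengths, in states $x$ and $y$. We show that
\begin{equation}\label{e:split}
\Phi(\rho_a+\rho_b)\le\Phi(\rho_a)+\Phi(\rho_b)
\end{equation}
is strict when $x=y=+1$, and is an equality otherwise. Prices are additive, so applying this to long truncations gives $J<0$.

Put $R=m^3$, so that $\ell=o(R)$. The four arms of the crossing start at $\pm Ru+O(\ell)$ and $\pm Rv+O(\ell)$, and are at distance $\Omega(R)$ from one another. Only $O(1)$ defects are not regular. Equality holds in~\eqref{e:split} whenever some optimal error has no cluster containing defects from both strands.

\emph{Case $(-,-)$.} Joining the matched defects gives excess $O(\ell)$. By Lemma~\ref{l:wire}, every cluster of an optimal error that is not a pair weighs $O(\ell)$. No cluster can reach both strands, so equality holds.

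\emph{Case $(+,-)$.} In this case we also allow $\rho_b$ to be empty. Joining the matched defects gives excess at most $(2+o(1))R$, which therefore bounds the excess of an optimal error. The left arm of $\rho_a$ has an odd number of defects, so some cluster $G$ contains an odd number of them. Since $G$ is neutral and $a,b$ are independent, it also contains an odd number from the right arm. It is not a pair, so $w(G)=O(R)$, and $G$ lies within $O(R)$ of the origin.

In this region the $b$-arms and their moats have $|\xi|=O(\ell)$, because $\xi(d_b)=O(m)$. The $a$-arms and their moats have $|\xi|\ge R-O(\ell)$. So, for a suitable $\delta=O(\ell)$, the part of $G$ in $T=T_-\cup T_+$ avoids all moats, and $G$ has flux $a$ through both slabs. Lemmas~\ref{l:wire} and~\ref{l:slab} give
\[
e(G)\ge w(G|T)+\kappa\,w(G|T^{\,\mathrm c}),\qquad w(G|T)\ge(2-o(1))R.
\]
Compare this with the bound on the total excess. We find that $w(G)=(2+o(1))R$, that $w(G|T^{\,\mathrm c})=o(R)$, and that every other cluster weighs $o(R)$.

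Since $G$ is connected and has weight $o(R)$ outside $T$, its $a$-defects are within $o(R)$ of $\pm Ru$. By Lemma~\ref{l:straight}, it lies within $o(R)$ of the segment between these points, so it contains no $b$-defect. The other clusters are too small to reach both strands. Thus equality holds. The case $(-,+)$ is symmetric.

\emph{Case $(+,+)$.} Take optimal errors for $\rho_a$ and $\rho_b$ separately. By the previous case, the first has a cluster $G$ within $o(R)$ of the segment between $\pm Ru$. The defects of $G$ are near the two ends, with total charge $a$ at each end. The second has a similar cluster $G'$ of charge $b$ between $\pm Rv$. Now (Braiding) gives $w(G+G')<w(G)+w(G')$, so~\eqref{e:split} is strict.
\end{proof}

From now on $m$ is fixed. In particular, $J$ and the largest energy $K$ of any site are constants.

\section{Combining the gadgets}

\subsection{Networks}

A \emph{loop} is a simple closed polygon carrying an even number of defects of one charge. These follow wires, except at finitely many sites. A \emph{network} is a finite collection of loops, where loops of the same charge are disjoint and loops of different charges meet only at crossings. We identify a network with its syndrome $\sigma$.

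The straight pieces of a loop between consecutive sites are its \emph{stretches}. The network has \emph{spacing} $\Delta$ if every stretch has length at least $\Delta$, and stretches with no common site are at least $\Delta$ apart.

The \emph{spin} of a loop selects one of its two perfect matchings by consecutive defects. An assignment $x$ of spins determines the states at every site $\nu$, and we put $U(x)=\sum_\nu f_\nu(x)$.

\begin{lemma}\label{l:network}
For every $B$ there is a $\Delta$ such that the following hold for every network $\sigma$ with spacing $\Delta$ and at most $B$ sites on each loop.
\begin{enumerate}
\item For each $x$, some error within distance $\Delta/2$ of the loops generates $\sigma$ and weighs at most $\pi(\sigma)+U(x)$.
\item Let $F$ be any error whose syndrome agrees with $\sigma$ within distance $\Delta$ of the loops. Then we can compute, in polynomial time, spins $x$ with $w(F)\ge\pi(\sigma)+U(x)$.
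\end{enumerate}
In particular, $\Phi(\sigma)=\pi(\sigma)+\min_xU(x)$.
\end{lemma}

\begin{proof}
Fix $D>\max(2KB/\kappa,\,2\ell)$, and take $\Delta$ much larger than $D$.

For part 1, cut each stretch at an unmatched gap near its middle. This divides $\sigma$ into long truncations, one for each site. Take the sum of optimal errors for these truncations. By Lemma~\ref{l:wire} their clusters have bounded weight, and each contains a defect, so they stay near the loops.

For part 2, note that $w(F)-\pi(\sigma)$ is the sum of the excesses of the clusters of $F$, all of which are non-negative. A cluster \emph{touches} a loop if it has a defect on that loop. Call a loop \emph{dirty} if the clusters that touch it and are not pairs have total weight at least $D$. Otherwise call it \emph{clean}. A site is clean if all its loops are clean.

Suppose that a cluster $G$ touches $j\ge2$ loops of the same charge. It weighs at least $D$ in each of $j$ disjoint discs of radius $\Delta/2$. So for any cluster $G$, the sum of $\min(w(G),D)$ over the loops that it touches is at most $2w(G)$. If there are $j_0$ dirty loops, the clusters that touch them and are not pairs therefore weigh at least $j_0D/2$ in total. Their total excess is at least $\kappa j_0D/2\ge KBj_0$, with strict inequality if $j_0>0$.

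Now consider a clean loop. Any two defects of a cluster touching it are within $D$ of each other. Say that a cluster \emph{straddles} a gap if it has defects on that stretch on both sides of the gap. The clusters that are not pairs straddle fewer than $D$ gaps of the loop in total, and two adjacent gaps cannot both be straddled by pairs. So we can cut each stretch, within its middle third, at a gap that no cluster straddles.

Two defects within distance $D$ lie either on one stretch or within $O(D)$ of a common site. Hence each cluster has all its defects on this loop between two consecutive cuts. It has an even number of them, since it is neutral, $a$ and $b$ are independent, and it cannot reach another loop of the same charge. Consecutive cuts thus enclose an even number of defects, so one of the two matchings avoids all the cuts. This defines the spin of a clean loop. Give the dirty loops arbitrary spins.

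At a clean site $\nu$, the cuts enclose a truncation in the states given by $x$. It is generated by a union of clusters of $F$, whose total excess is at least $f_\nu(x)$. These clusters touch no dirty loop, and different sites use different clusters. At most $Bj_0$ sites are not clean, and their total energy is at most $KBj_0$. This is covered by the excess found above, which proves part 2.
\end{proof}

\subsection{From sticks to loops}\label{s:sticks}

A \emph{stick system} is a finite set of horizontal and vertical segments with integer endpoints. Parallel sticks are disjoint, and perpendicular sticks are either disjoint or cross at a point interior to both.

\begin{lemma}\label{l:sticks}
There are constants $\theta_a,\theta_b$ with the following property. Take a stick system with sticks of bounded length. Choose a coupling $\omega_{ij}\in\{-1,0,1\}$ for each crossing pair, and a sign $s_i$ for each stick. Then we can construct a network satisfying the hypotheses of Lemma~\ref{l:network}, with one loop for each stick, for which
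\[
U(x)=\text{\rm const}-4|J|\sum_{i<j}\omega_{ij}x_ix_j+\sum_is_i\theta_{c(i)}x_i .
\]
Here $c(i)$ is $a$ for a horizontal stick and $b$ for a vertical one. The network is larger than the stick system by a constant factor.
\end{lemma}

\begin{proof}
Use coordinates in the basis $g,g'$, so that the steps are $(m,0)$, $(m,1)$, $(0,m)$ and $(1,m)$. Let $H$ be a large multiple of $2m$, and scale the sticks by $10mH$. Replace a horizontal stick from $p$ to $p'$ by the parallelogram with vertices
\[
p,\quad p',\quad p'+Hd_a',\quad p+Hd_a',
\]
and place $a$-defects along it, one step apart. Treat the vertical sticks in the same way, using $b$ and $d_b'$.

Two crossing sticks give four intersections. These are on the long sides of the parallelograms, at points of $(m\Z)^2$. Turn each into a crossing site by deleting $2m-1$ defects from each of the two loops. Every loop still has an even number of defects.

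The state of a strand at a site is $\pm x_i$. The sign depends on the parity of the position of its reference gap around the loop. Since $H$ is even, two corners joined by a short side have opposite signs. We can prescribe all the other signs freely, as follows.

Deleting one defect between two consecutive sites reverses their relative sign. So put a hole near the middle of each stretch whose relative sign is wrong. The number of holes on a loop is even, because the original and the prescribed relative signs both multiply to $1$ around it. Moving a hole by one step reverses its own sign and no other. We can therefore give half the holes each sign. They are all translates of one another, so their total energy is constant.

Give the corners the sign $s_i$ on the long side through $p$, and $-s_i$ on the other long side. Their total energy is then a constant plus $s_i\theta_{c(i)}x_i$, where $\theta_c$ depends only on the charge.

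At the four crossings of two loops, give the $a$-strands the signs $(+,+,-,-)$. Give the $b$-strands the same signs if $\omega_{ij}=1$, the opposite signs if $\omega_{ij}=-1$, and $(+,-,+,-)$ if $\omega_{ij}=0$. The linear terms cancel, leaving a constant plus $4J\omega_{ij}x_ix_j$.

The number of sites on a loop is bounded independently of $H$, and the spacing grows linearly with $H$. So a sufficiently large constant $H$ meets the hypotheses of Lemma~\ref{l:network}.
\end{proof}

\subsection{Drawing the graph}\label{s:draw}

Take a signed graph with $O(N)$ vertices and maximum degree at most ten, allowing parallel edges. Represent vertex $i$ by the stick $[110i+4,110i+106]\times\{0\}$. Each end of an edge at this vertex receives its own column, with first coordinate one of $110i+10,\dots,110i+100$. The $j$th edge, for $j\ge1$, runs up one of its columns to height $10j$, across, and down its other column.

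Replace each of these three legs by a chain of short sticks. For a horizontal leg at height $y$, use the sticks
\[
[10i-6,10i+6]\times\{y+(i\bmod2)\}
\]
for all points $(10i,y)$ on the leg. Connect consecutive ones by the sticks $\{10i+5\}\times[y-1,y+2]$. For a vertical leg, exchange the coordinates.

Parallel sticks are disjoint. Sticks lie on lines congruent to $0$, $1$ or $5$ modulo $10$, and end at positions congruent to $2$, $4$, $6$ or $9$. So this is a stick system, of diameter $O(N)$ and with sticks of bounded length.

Each edge has become a path of crossing sticks between two vertex sticks. Give the couplings along this path the value $1$, except for one that carries the sign of the edge. Give all other crossings the coupling $0$. The non-zero couplings form a subdivision of the graph. Hence any minimiser of
\[
U_0(x)=-\sum_{i<j}\omega_{ij}x_ix_j
\]
restricts to an assignment that violates as few edges of the graph as possible.

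\subsection{Cancelling the fields}

Let $\theta=\max(|\theta_a|,|\theta_b|)$, and fix an integer $k$ with $\eta:=8|J|k-2\theta>0$.

Scale the stick system by $10$. Near one end of each stick $i$, add a short \emph{partner} $i'$ that crosses $i$, with coupling $1$, and meets nothing else. Scale again by $10k$, and replace every stick by a \emph{bundle} of $2k$ parallel copies, one unit apart. The copies inherit the couplings of the original. In each bundle, half the copies receive the sign $s=1$ and half receive $s=-1$. Now apply Lemma~\ref{l:sticks}.

Let $X_i\in[-1,1]$ be the mean spin of bundle $i$. Up to a constant, $U$ is the sum of the field terms and
\[
16|J|k^2\Bigl(U_0(X)+\sum_i(1-X_iX_{i'})\Bigr).
\]
The fields on a bundle cancel when its spins all agree. A bundle with mean $X$ has $k(1-|X|)$ spins in the minority, so its fields contribute at least $-2k\theta(1-|X|)$. Also,
\[
1-X_iX_{i'}\ge\tfrac12(1-|X_i|)+\tfrac12(1-|X_{i'}|).
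\]
Therefore
\begin{equation}\label{e:gap}
U\ge\text{const}+16|J|k^2\,U_0(X)+\eta k\sum_{\text{bundles}}(1-|X|).
\end{equation}
Equality holds when the spins in each bundle agree with one another and with those of its partner.

As $U_0$ is multilinear, $U_0(X)$ is at least the minimum of $U_0$ over spins. A bundle whose spins disagree has $1-|X|\ge1/k$, and so costs at least $\eta$ in~\eqref{e:gap}. On spins, distinct values of $U_0$ differ by at least $2$, and $32|J|k^2>\eta$. It follows that if $U(x)<\min U+\eta$, then the spins in each bundle agree and $X$ minimises $U_0$.

\begin{proof}[Proof of Lemma~\ref{l:key}]
Apply this construction to the signed graph of Section~\ref{s:nae}. The constants are chosen in the order $m$, $k$, $B$, $\Delta$, $H$, and depend only on the code and the weights. So the syndrome has diameter $O(N)$ and can be written down in polynomial time. Given a decoding of weight less than $\Phi(\sigma)+\eta$, Lemma~\ref{l:network} produces spins with $U(x)<\min U+\eta$. These give an optimal assignment for the graph, and hence a solution of the formula if there is one.
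\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Place the network inside the square of a finite version, with $L=O(N)$ and a margin of more than $2\Delta$. Joining up matched defects gives an explicit error $E_0$ generating $\sigma$. Ask the decoder to decode the syndrome of $E_0$ in the finite code.

The errors in part 1 of Lemma~\ref{l:network} are valid decodings there. Conversely, the restriction to the square of any valid decoding satisfies the hypothesis of part 2. So the minimum weight is $\Phi(\sigma)$, whatever the boundary conditions, and the proof of Lemma~\ref{l:key} applies. Since $n=O(N^2)$, parts 1 and 2 of the theorem follow.

For part 3, we may assume $\eps<1$. Put $T=N^{\lceil1/\eps\rceil}$, and place $T^2$ copies of the network, with their margins, in disjoint squares. Then $n=O(T^2N^2)$, so $n^{1-\eps}=o(T^2)$. Every decoding weighs at least $\Phi(\sigma)$ in each square, and the minimum total is $T^2\Phi(\sigma)$. For large $N$, a decoding within $n^{1-\eps}$ of the minimum must weigh less than $\Phi(\sigma)+\eta$ in some square. We try each square in turn.
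\end{proof}

\section{The Logical}

In this section we prove Theorem~\ref{t:logical}. As in Ref.~\cite{WT}, we start from a 3-SAT formula and add a new variable $Y$ to every clause. Split the clauses back into clauses of length three, and convert to NAE-3-SAT with global variable $Z$. The result always has a solution with $Y\ne Z$. It has one with $Y=Z$ if and only if the original formula is satisfiable.

Form its signed graph and double every edge. Then add one edge asking an occurrence of $Y$ to agree with an occurrence of $Z$. Every optimal assignment is a solution of the NAE formula, and it has $Y=Z$ exactly when the original formula is satisfiable. The maximum degree is at most nine.

Draw this graph as in Section~\ref{s:draw}. Using the spare columns, attach a chain of sticks to the chosen occurrence of $Y$ that rises above the rest of the drawing. Attach another to $Z$ that descends below it. Give these chains coupling $1$, and construct the network as before.

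Now add two straight $a$-wires of step $d_a$. One crosses only the top bundle of the first chain, and the other crosses only the bottom bundle of the second. Let $g_0$ be the greatest common divisor of the coordinates of $g$ in $\Z^2$. Take a torus whose side $L=O(N)$ is a sufficiently large multiple of $2mg_0$. Each new wire closes up after $L/(mg_0)$ steps, which is an even number, and follows a primitive cycle of the torus. Its successive passes are $Lg_0/|g|$ apart, so it meets the drawing only once.

Each new wire is thus a loop with no corners and a bounded number of sites. It meets each loop of its bundle at two crossings. Using holes, give both strands the sign $+$ at one crossing and the sign $-$ at the other. The linear terms cancel, leaving a coupling $2Jxy$ between their spins. So in every minimiser of $U$, the two new spins equal those of $Y$ and $Z$.

The proofs of Lemmas~\ref{l:wire} and~\ref{l:network} are valid on this torus. Clusters are still neutral, and each moat lifts to the plane. So does each truncation, together with the small clusters that generate it.

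For spins $x$, let $E(x)$ be the error that joins matched defects by translates of fixed optimal strings. Let $F$ be a minimum weight decoding. By the strict inequality in the proof of Lemma~\ref{l:network}, it has no dirty loop, and its spins $x$ minimise $U$. On each truncation, the corresponding parts of $F$ and $E(x)$ lift to finite errors with the same syndrome. They differ by a stabiliser, since the code is topological. Hence $F$ is logically equivalent to $E(x)$.

Reversing the spin of a parallelogram changes $E(x)$ by a stabiliser. Reversing either new spin changes it by a string of charge $a$ around a primitive cycle. By the equivalence with toric codes, this string is a non-trivial logical operator, and it is the same one for both wires. The logical class of $E(x)$ therefore depends only on whether the two new spins agree, and the two possibilities give different classes.

Give the algorithm the error $E(x)$ with all spins equal to $1$. The minimum weight decodings all lie in one class, and it is the class of this error exactly when the original formula is satisfiable. This proves Theorem~\ref{t:logical}.

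\section{Discussion and outlook}

\subsection{Topological perspective}

Walters and Turner traced the hardness of the colour code to a gadget in which strings of all three colours meet. Our proof needs only a crossing of two strings. Anyons that braid non-trivially are carried by operators that anticommute, so these operators overlap. Whenever an overlap is strictly cheaper than its two parts, the two strings interact. In the colour code, bit flips alone are enough, because the $X$ and $Z$ checks have the same supports. No choice of periodic lattice can remove the interaction.

Approximation remains possible. For unit weights, the scheme of Ref.~\cite{PTAS} achieves any fixed ratio greater than $1$ in polynomial time. So in that case the error $n^{1-\eps}$ in Theorem~\ref{t:main} cannot be replaced by a constant multiple of $n$.

\subsection{Other codes and noise models}

Our results concern worst-case syndromes, and the constants in the construction are not explicit. They do not bound the cost of decoding typical syndromes in small codes.

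We have also not treated circuit level noise. There, two strings can pass each other at different times, so (Braiding) may fail.

\begin{question}
Is minimum weight decoding NP-hard under circuit level depolarising noise for every periodic syndrome extraction circuit of a non-trivial topological code?
\end{question}

With bit flips alone, the toric code is easy to decode and every periodic colour code is hard. It would be interesting to locate the boundary between these cases.

\begin{question}
Which periodic topological CSS codes have a polynomial time minimum weight decoder for bit-flip noise?
\end{question}

\appendix

\section{Errors that cross a slab}\label{a:slabs}

Let $\mu(h)$ be the infimum of $w(E|S)$ over all slabs $S$ of width $h$ and all errors $E$ with odd flux through $S$. Dividing a slab in two shows that $\mu$ is superadditive. A straight chain of $a$-strings shows that $\mu(h)=O(h+1)$. Hence $\mu(h)/h$ tends to a finite limit $\lambda$, and $\mu(h)\le\lambda h$ for all $h$. Lemma~\ref{l:slab} asserts that $\lambda\ge1$.

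Let $r$ be the amount by which $\xi$ varies on one cell. The \emph{core} of a slab is obtained by removing a margin of $\xi$-width $r$ from each side. Suppose that $E$ has no defects in a slab $S$ of large width $h$. Then the clusters of $E|S$ have no defects in the core. Their fluxes through the core sum to the flux of $E$, because each of the two discarded parts of $E$ is neutral and lies on one side of the core.

A cluster \emph{spans} $S$ if it has points on both sides of the core. A spanning cluster weighs at least $\gamma(h-2r)$, and every other cluster has flux zero. Call $S$ \emph{good} for $E$ if the flux is odd and
\[
w(E|S)<\mu(h-2r)+\gamma(h-2r).
\]
Some cluster has odd flux, and so weighs at least $\mu(h-2r)$. In a good slab it is therefore the only spanning cluster, and we call it the \emph{bridge}. The bridge carries the whole flux and weighs $O(h)$.

\begin{lemma}\label{l:cut}
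Let $S_1$ and $S_2$ be disjoint good slabs of width $h$, and let $T$ be the smallest slab containing both. Suppose that $E$ has no defects in $T$, and has flux $c$ through it. If $z_1$ and $z_2$ are lattice points on the two bridges, then
\[
\tau_c(z_2-z_1)\le w(E|T)+O(h).
\]
\end{lemma}

\begin{proof}
Let $S_1$ be the left slab, and let $G_1,G_2$ be the bridges. Let $G$ be the cluster of $E|T$ that contains $G_1$. All its defects lie outside the core of $T$.

A non-spanning cluster of $E|S_1$ with a point to the left of the core touches no cell of $T\setminus S_1$. It is thus an entire cluster of $E|T$, different from $G$. So the left defects of $G$ are exactly those of $G_1$, and have total charge $c\ne0$. Hence $G$ also has right defects, of total charge $c$. By the same argument, these lie on $G_2$.

It follows that $\partial G+c_{z_1}+c_{z_2}$ is the sum of a neutral syndrome on $G_1$ and a neutral syndrome on $G_2$. By~\eqref{e:fill}, we have $t_c(z_2-z_1)\le w(G)+O(h)$.
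\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:slab}]
Let $h$ be a large integer. Take an error with odd flux $c$ through a slab of width $h^2$, and with weight at most $\lambda h^2+1$ in that slab. Divide the slab into $h$ slabs of width $h$. The error weighs at least $(\lambda-o(1))h$ in each of them, and at least $(\lambda+\gamma-o(1))h$ in each that is not good. So all but $o(h)$ of them are good.

Apply Lemma~\ref{l:cut} to the first and last good slabs. Together with~\eqref{e:calib}, it gives
\[
(1-o(1))h^2\le\xi(z_2-z_1)\le\tau_c(z_2-z_1)\le\lambda h^2+O(h).
\]
Hence $\lambda\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:straight}]
Divide $T_-$ and $T_+$ into slabs of a common width $h\sim\sqrt R$. By Lemma~\ref{l:slab}, $G$ weighs at least $(1-o(1))h$ in each. This accounts for all but $o(R)$ of its weight, which has two consequences. First, all but $o(R/h)$ of these slabs are good. Second, uniformly over all intervals $I$, bounded or not,
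\begin{equation}\label{e:uniform}
w\bigl(G|\{\xi\in I\}\bigr)\le\bigl|I\cap[-R,R]\bigr|+o(R).
\end{equation}
Since $G$ is connected, it follows that $|\xi|\le R+o(R)$ on its support.

We claim that two points $z,z'$ of $G$ with $\xi(z-z')=o(R)$ are within $o(R)$ of each other. Enclose them in a region $S$ that extends, on each side, through the nearest good slab lying more than $r$ beyond both points. If there is no such slab on one side, let $S$ extend to infinity on that side. By~\eqref{e:uniform}, $w(G|S)=o(R)$. A path in $G$ from $z$ to $z'$ can leave $S$ on a given side only through the bridge on that side, and must return through the same bridge. We can therefore reroute it inside that bridge. So $z$ and $z'$ lie in one cluster of $G|S$, which proves the claim.

In particular, every point of $G$ is within $o(R)$ of a bridge, and the innermost bridges of $T_-$ and $T_+$ are within $o(R)$ of each other. Apply Lemma~\ref{l:cut} and~\eqref{e:uniform} within each of $T_-$ and $T_+$. The triangle inequality then gives
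\[
\tau_a(z-z')\le|\xi(z-z')|+o(R)
\]
for all points $z,z'$ of $G$. Taking $z'$ near $Ru$ and near $-Ru$ in turn, we obtain
\[
\tau_a(Ru+z)+\tau_a(Ru-z)\le(2+o(1))R.
\]
Thus any limit point $y$ of $z/R$ satisfies $\tau_a(u+y)+\tau_a(u-y)\le2$. Now $u$ is the average of $u+y$ and $u-y$, and is an extreme point of the unit ball of $\tau_a$. So $u+y$ and $u-y$ are both non-negative multiples of $u$. That is, $y$ lies on the segment from $-u$ to $u$.
\end{proof}

\section{Other noise models}\label{a:noise}

Theorem~\ref{t:main} extends to phenomenological noise by the single-layer argument of Ref.~\cite{WT}. Suppose that the data errors have the same weights in every round, that measurement errors have any positive weights, and that the last round is measured perfectly. Place our syndrome in one time step.

Given any decoding, sum its data errors over all rounds. The result generates the same syndrome in the two-dimensional code and, by subadditivity, has no greater weight. Conversely, any two-dimensional decoding can be applied in that one time step. The two minimum weights are therefore equal, and a decoder for the phenomenological problem gives one for ours.

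\end{document}
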